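# A telescoping proof of exact quadratic growth for parabolic interval diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dinamarca Opazo and Navas proved that if a $C^2$ interval diffeomorphism $f$ has only parabolic fixed points, then $n^{-2}\max Df^n$ converges, and they identified the limit. We give a short elementary proof, by telescoping $|f(x)-x|^{-1/2}$ along an orbit. It shows more: the functions $n^{-2}Df^n\circ f^{-n}$ converge uniformly. As an application, we answer their question on the growth of higher derivatives.

## 1. Introduction

Throughout, $f\ne\mathrm{id}$ is an orientation-preserving $C^2$ diffeomorphism of a compact interval with only parabolic fixed points: $f'(p)=1$ whenever $f(p)=p$. The set of fixed points is otherwise arbitrary. All statements below are invariant under affine changes of coordinate, so we take the interval to be $[0,1]$. Put
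$$\Gamma_n=\max_x Df^n(x).$$

A *component* of $f$ is the closure $I$ of a connected component of $\{x:f(x)\neq x\}$. Exactly one endpoint $r_I$ of $I$ is repelling for $f|_I$. By the theorems of Szekeres and Kopell ([Sz], [K]; see [Y, Chapter IV]), there is a unique $C^1$ vector field $X_I$ on $\operatorname{int}I\cup\{r_I\}$ whose time-one map is $f$. We set $X_I=0$ at the other endpoint. This extension is continuous, as Lemma 1 will also show.

**Theorem (Dinamarca Opazo–Navas [DN]).** *The sequence $\Gamma_n/n^2$ converges to the finite limit*
$$\Lambda=\sup_I\Big[\tfrac12\,|f''(r_I)|\,\max_I|X_I|\Big].$$

The formula in [DN] is printed without the absolute value on $f''(r_I)$. The proof there reflects each component so that points move to the right, which makes $f''(r_I)\ge0$. The absolute value accounts for the components on which points move to the left.

### Previous results and proofs

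Polterovich and Sodin [PS] proved that $\Gamma_n=O(n^2)$. Their main tool is a growth lemma for sequences satisfying $2a_n-a_{n-1}-a_{n+1}\le Ce^{-a_n}$, which they prove by a discrete maximum principle. Borichev [B] and Watanabe [W] obtained $\Gamma_n=o(n^2)$ when $f''$ vanishes at all fixed points.

To my knowledge, the only previous proof of the exact asymptotic is that of [DN]. It gives separate arguments for $f''(r_I)=0$, for $f''(r_I)\ne0$, and for maps with interior fixed points. All three use the growth lemma. The hardest step is to show, when $f''(r_I)\neq 0$, that $f^n$ sends the maximum points of $Df^n|_I$ into a fixed compact subset of $\operatorname{int}I$. This step also uses a second vector field, attached to the attracting endpoint. The authors remark that they do not know how to avoid the growth lemma [DN, Remark 2.4].

### What is new

We give a direct proof of the following stronger statement.

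**Theorem A.** *Define $G=\frac12|f''(r_I)|\,|X_I|$ on each component $I$, and $G=0$ at the fixed points of $f$. Then*
$$G_n(y):=\frac{Df^n(f^{-n}(y))}{n^2}\longrightarrow G(y)\qquad\text{uniformly on }[0,1].$$

This contains the theorem of [DN]. Indeed, $G$ is continuous, being a uniform limit of continuous functions, and
$$\Gamma_n/n^2=\max G_n\longrightarrow\max G=\Lambda<\infty .$$

The complete proof is Section 2. It consists of two calculus lemmas and one identity, formula (4), which gives both the limit and the bound that makes the convergence uniform. It needs no growth lemma, no prior bound on $\Gamma_n$, no localization of maximum points and no second vector field. The only result quoted is the existence of $X_I$, which is needed to state the theorem.

The ingredients are classical. Lemma 1 combines Denjoy's distortion argument with a computation of Sergeraert [Se], both also used in [DN]. Inequality (3) is a local form of Glaeser's inequality [G]. Borichev [B, Lemmas 1 and 2] already compared $Df^n$ with a ratio of displacements, and used estimates of Glaeser's type, to obtain his upper bounds. The new step is to telescope $|f(x)-x|^{-1/2}$. This function plays the role of Fatou's coordinate $1/x$ at a nondegenerate parabolic point, but its increments stay bounded on the whole interval, however flat the fixed points are.

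Section 3 is an application and is not needed for Theorem A. For $f$ of class $C^2$ and $C^3$ respectively, [DN] proves $\|D^2f^n\|_\infty=O(n^5)$ and $\|D^3f^n\|_\infty=O(n^7)$. Question 1 of that paper asks for the maximal growth of $\|D^kf^n\|_\infty$, and for the cases in which it is attained.

**Theorem B.** *Suppose in addition that $f$ is $C^k$, where $k\ge2$.*

- *If $\Lambda>0$, then $\|D^kf^n\|_\infty/n^{2k}$ lies between two positive constants for all large $n$.*
- *If $\Lambda=0$, then $\|D^kf^n\|_\infty=o(n^{2k})$.*

## 2. Proof of Theorem A

Put
$$v(x)=f(x)-x,\qquad u=\sqrt{|v|},\qquad V=\int_0^1\frac{|f''|}{f'},\qquad C=\sqrt{\frac{\max|f''|}{2\min f'}}.$$

Fix a component $I=[a,b]$ and write $X=X_I$. Conjugating by $x\mapsto1-x$ if necessary, which changes neither $V$ nor $C$, we may assume that $v>0$ on $(a,b)$. Then $r_I=a$ and $X>0$ on $(a,b)$. Both $v$ and $v'$ vanish at $a$ and at $b$.

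For $x\in(a,b)$, the mean value theorem gives a point $\eta\in(x,f(x))$ such that
$$v(f(x))=f(f(x))-f(x)=f'(\eta)\,v(x).\tag{1}$$

**Lemma 1.** *The function $\rho=X/v$ on $(a,b)$ tends to $1$ at $a$. Moreover, $\rho(f^n(x))\le e^V\rho(x)$ for all $x\in(a,b)$ and $n\ge0$.*

*Proof.* The flow $f^t$ of $X$ is $C^1$ and satisfies
$$X(f^t(x))=Df^t(x)\,X(x).\tag{2}$$
Integrating over $0\le t\le1$ gives $v(x)=X(x)\int_0^1Df^t(x)\,dt$. Since $Df^t(a)=e^{tX'(a)}=f'(a)^t=1$, we get $\rho(x)\to1$ as $x\to a$.

By (1) and (2),
$$\log\frac{\rho(f(x))}{\rho(x)}=\log\frac{f'(x)}{f'(\eta)}\le\int_x^{f(x)}\frac{|f''|}{f'}.$$
Summing along the orbit of $x$ proves the second claim. ∎

Taking $x=f^{-n}(y)$ and letting $n\to\infty$ gives $X\le e^Vv$. In particular, $X$ tends to $0$ at $b$.

**Lemma 2.** *The function*
$$\varphi(x)=\frac1{u(x)}-\frac1{u(f(x))},\qquad x\in(a,b),$$
*satisfies $|\varphi|\le C$, and tends to $\lambda:=\sqrt{|f''(a)|/2}$ as $x\to a$.*

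*Proof.* For some $\xi\in(x,f(x))$ we have $u(f(x))-u(x)=u'(\xi)\,v(x)$. By (1), $u(x)\,u(f(x))=\sqrt{f'(\eta)}\;v(x)$. Dividing,
$$\varphi(x)=\frac{u'(\xi)}{\sqrt{f'(\eta)}}.$$
Since $f'(a)=1$, it suffices to show that $(u')^2\le\frac12\max|f''|$ on $(a,b)$, and that $u'\to\lambda$ at $a$.

For $x\in(a,b)$, let
$$d=\min(x-a,\,b-x),\qquad \mu=\mu(x)=\max_{|t-x|\le d}|f''(t)|.$$
Since $v$ and $v'$ vanish at a point at distance $d$ from $x$, and $v(x)>0$, we have $\mu>0$ and $|v'(x)|\le\mu d$. Thus $h=-v'(x)/\mu$ satisfies $|h|\le d$, and Taylor's formula gives
$$0\le v(x+h)\le v(x)+v'(x)h+\frac{\mu h^2}{2}=v(x)-\frac{v'(x)^2}{2\mu}.$$
Therefore
$$u'(x)^2=\frac{v'(x)^2}{4v(x)}\le\frac{\mu(x)}2,\tag{3}$$
which proves the bound.

Now let $x\to a$. If $f''(a)=0$, then $\mu(x)\to0$, so $u'(x)\to0$ by (3). Otherwise $v(x)\sim\lambda^2(x-a)^2$ and $v'(x)\sim2\lambda^2(x-a)$, so $u'=v'/(2\sqrt v)\to\lambda$. ∎

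*Proof of Theorem A.* Let $y\in(a,b)$ and write $y_j=f^{-j}(y)$. By (2) and by telescoping, respectively,
$$Df^n(y_n)=\frac{X(y)}{X(y_n)}=\frac{\rho(y)}{\rho(y_n)}\,\frac{u(y)^2}{u(y_n)^2},
\qquad
\frac1{u(y_n)}=\frac1{u(y)}+\sum_{j=1}^n\varphi(y_j).$$
Together these give the identity
$$\boxed{\;G_n(y)=\frac{\rho(y)}{\rho(y_n)}\left(\frac1n+u(y)\cdot\frac1n\sum_{j=1}^n\varphi(y_j)\right)^{2}.\;}\tag{4}$$

As $n\to\infty$, we have $y_n\to a$ uniformly for $y$ in any compact subset of $(a,b)$. On such a set, the lemmas show that $\rho(y_n)\to1$ and that the Cesàro mean in (4) tends to $\lambda$, both uniformly. Hence
$$G_n\to\rho\,u^2\lambda^2=\tfrac12|f''(a)|\,X=G\qquad\text{uniformly on compact subsets of }\operatorname{int}I.\tag{5}$$

Inserting the bounds from the two lemmas into (4) gives
$$0\le G_n(y)\le e^V\Big(\frac1n+C\,u(y)\Big)^2,\qquad\text{and so}\qquad 0\le G(y)\le e^VC^2u(y)^2.\tag{6}$$
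The constants do not depend on $I$, and (6) also holds at fixed points, where $G_n=1/n^2$ and $G=0$. So (6) holds on all of $[0,1]$.

Fix $\varepsilon>0$. The compact set $\{u\ge\varepsilon\}$ is covered by the disjoint interiors of the components. It therefore meets only finitely many of them, each in a compact set. By (5), $G_n\to G$ uniformly on $\{u\ge\varepsilon\}$. Everywhere else, (6) gives $|G_n-G|\le e^V(1/n+C\varepsilon)^2$. Thus
$$\limsup_{n\to\infty}\|G_n-G\|_\infty\le e^VC^2\varepsilon^2 .$$
Since $\varepsilon$ is arbitrary, Theorem A follows, and with it the theorem of [DN]. ∎

## 3. Application: proof of Theorem B

Let
$$S_n=\max_x\sum_{i=0}^nDf^i(x).$$

**Step 1: $S_n=O(n^2)$, and $S_n=o(n^2)$ if $\Lambda=0$.**

By (6), there is a constant $A$ such that
$$Df^i(x)\le A\big(1+n^2|v(f^i(x))|\big)\qquad(0\le i\le n).\tag{7}$$
At a fixed point the sum defining $S_n$ equals $n+1$, so suppose that $x$ is interior to a component $I$. The number $|v(f^i(x))|$ is the length of the closed interval $J_i$ with endpoints $f^i(x)$ and $f^{i+1}(x)$. These intervals lie in $I$ and have disjoint interiors. Summing (7) therefore gives $S_n\le A(n+1+n^2)$.

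Now suppose that $\Lambda=0$, so that $\max_{i\le n}\Gamma_i=o(n^2)$ by Theorem A. Fix $\varepsilon>0$, and let $K$ be the compact set of points at distance at least $\varepsilon$ from every fixed point.

The intervals $J_i$ that miss $K$ lie within $\varepsilon$ of $\partial I$, so their total length is at most $2\varepsilon$. If $J_i$ contains a point $z\in K$, then
$$0<\min_K|v|\le|v(z)|\le(1+\|v'\|_\infty)\,|J_i|.$$
So the number of such indices $i$ is at most some $N_\varepsilon$ independent of $x$. Using (7) for the intervals that miss $K$, we obtain
$$S_n\le A(n+1+2\varepsilon n^2)+N_\varepsilon\max_{i\le n}\Gamma_i .$$
Hence $\limsup S_n/n^2\le2A\varepsilon$ for every $\varepsilon>0$.

**Step 2: $\|D^kf^n\|_\infty=O(S_n^k)$.**

In this step, implied constants depend only on $f$ and $k$. We show by induction on $j=1,\dots,k$ that, pointwise,
$$D^jf^i=O\big(Df^i\cdot S_n^{\,j-1}\big)\qquad(0\le i\le n).\tag{8}$$
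This is trivial for $j=1$. Assume it for all orders up to $j$, where $j<k$, and put $\ell=\log f'\in C^{k-1}$.

For $1\le p\le j$ and $0\le m\le n$, the chain and product rules express $D^p(\ell\circ f^m)$ as a sum of boundedly many terms
$$\big((D^q\ell)\circ f^m\big)\,D^{p_1}f^m\cdots D^{p_q}f^m,\qquad q\geq 1,\quad p_s\ge1,\quad p_1+\dots+p_q=p.$$
By the induction hypothesis, each term is $O\big((Df^m)^qS_n^{\,p-q}\big)$. Since $Df^m\le S_n$, this is $O\big(Df^m\cdot S_n^{\,p-1}\big)$. As $\log Df^i=\sum_{m<i}\ell\circ f^m$, summing over $m$ gives
$$D^p\log Df^i=O(S_n^{\,p})\qquad(1\le p\le j).$$
Finally, $D^{j+1}f^i=D^j\exp(\log Df^i)$ equals $Df^i$ times a sum of boundedly many products $\prod_sD^{p_s}\log Df^i$ with $p_s\geq1$ and $\sum p_s=j$. This proves (8) for $j+1$.

Taking $j=k$ and $i=n$ in (8) completes Step 2. Steps 1 and 2 give both upper bounds in Theorem B.

**Step 3: the lower bound when $\Lambda>0$.**

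By equivalence of norms in finite dimension and scaling, there is a constant $B=B(k)>0$ such that
$$|J|\max_J|P'|\le B\max_J|P|$$
for every compact interval $J$ and every polynomial $P$ of degree less than $k$.

Choose $x$ with $Df^n(x)=\Gamma_n$, and let $P$ be the Taylor polynomial of order $k-1$ of $f^n$ at $x$. Since $\Gamma_n\to\infty$, for large $n$ there is an interval $J\subset[0,1]$ of length $h=2B/\Gamma_n$ containing $x$. As $0\le f^n\le1$, Taylor's formula gives
$$2B=h\,P'(x)\le B\max_J|P|\le B\big(1+h^k\|D^kf^n\|_\infty\big).$$
Thus $\|D^kf^n\|_\infty\ge(\Gamma_n/2B)^k$. Since $\Gamma_n\sim\Lambda n^2$, this is the required lower bound. ∎
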